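\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\dic}{\vec\chi}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\bi}[1]{\overleftrightarrow{#1}}
\DeclareMathOperator{\dist}{dist}
\begin{document}
\title[The dichromatic number of a product]{Optimal failure of Hedetniemi's formula for the dichromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dichromatic number of a categorical product of digraphs is at most that of either factor. For symmetric digraphs, equality with the smaller value is Hedetniemi's conjecture, which holds up to the value four and fails from five onwards. We determine what happens for general digraphs. Equality already fails at three, for a seven-vertex tournament and a bidirected nine-cycle. Moreover, two oriented graphs of arbitrarily large girth and dichromatic number can have a product of dichromatic number two, and the product can even be partitioned into any prescribed number of feedback vertex sets. Every triple of values allowed by the trivial bounds occurs. In particular, the dichromatic analogue of the Poljak--R\"odl function equals two from $n=2$ onwards. One factor is an iterated substitution of a directed cycle, and the other is a digraph of words with few changes of letter.
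\end{abstract}

\subjclass[2020]{Primary 05C15; Secondary 05C20, 05C76}
\keywords{dichromatic number, categorical product, Hedetniemi's conjecture, Poljak--R\"odl function, feedback vertex set}
\maketitle

\section{Introduction}\label{sec:introduction}

A set of vertices of a digraph is acyclic if it spans no directed cycle.
A $k$-dicolouring is a colouring of the vertices with $k$ colours whose
classes are acyclic. The dichromatic number $\dic(D)$, introduced by
Neumann-Lara~\cite{neumann}, is the least $k$ for which $D$ has a
$k$-dicolouring. The categorical product $D\times E$ has vertex set
$V(D)\times V(E)$, with an arc $(x,u)\to(y,v)$ whenever $x\to y$ in $D$ and
$u\to v$ in $E$. We study the formula
\begin{equation}\label{eq:formula}
\dic(D\times E)=\min\{\dic(D),\dic(E)\}.
\end{equation}
Digraphs are finite and loopless, and may contain pairs of opposite arcs.
An oriented graph has no such pair, and its girth is that of its underlying
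undirected graph. A feedback vertex set is a set meeting every directed
cycle. A homomorphism is a vertex map sending arcs to arcs, and
$[n]=\{1,\ldots,n\}$.

A homomorphism sends a directed cycle to a closed directed walk, which
contains a directed cycle. Hence preimages of acyclic sets are acyclic, and
preimages of feedback vertex sets are feedback vertex sets. This applies to
the two projections of a product. Since the product of two directed cycles
contains a directed cycle, we obtain
\begin{equation}\label{eq:trivial}
2\le\dic(D\times E)\le\min\{\dic(D),\dic(E)\}
\qquad\text{whenever }\dic(D),\dic(E)\ge2.
\end{equation}
Thus~\eqref{eq:formula} holds when its right side is at most two.

For a graph $G$, let $\bi G$ be obtained by replacing every edge with two
opposite arcs. Then $\dic(\bi G)=\chi(G)$, and~\eqref{eq:formula} for such
digraphs is the conjecture of Hedetniemi~\cite{hedetniemi}. El-Zahar and
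Sauer~\cite{elzahar} proved it when the right side is at most four.
Shitov~\cite{shitov} disproved it in general, and Tardif~\cite{tardif} found
counterexamples with right side five. Poljak and R\"odl~\cite{poljak} asked
whether the chromatic number of a product must at least tend to infinity
with those of its factors. Zhu~\cite{zhu} showed that two $n$-chromatic
graphs can have a product of chromatic number at most $(1/2+o(1))n$.

Products under the dichromatic number were considered by Harutyunyan and
Puig i Surroca~\cite{harutyunyan}, who extended Sabidussi's theorem on
Cartesian products to digraphs. For the categorical product, the results
on graphs leave two questions. Does~\eqref{eq:formula} hold when its right
side is three or four? And what is the value of
\[
\vec f(n):=\min\{\dic(D\times E):\dic(D)\ge n,\ \dic(E)\ge n\}\,?
\]
To our knowledge, neither has been answered before. By the theorem of
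El-Zahar and Sauer, no pair of undirected graphs can refute the first, or
give an upper bound on $\vec f(n)$ below four when $n\ge4$.

We answer both questions. The first has a small explicit counterexample.

\begin{theorem}[First separation]\label{thm:first}
There is a tournament $T$ on seven vertices such that
\[
\dic(\bi{C_9})=\dic(T)=3,\qquad\dic(\bi{C_9}\times T)=2.
\]
\end{theorem}

In this example the vertices of $T$ are placed on a line, and each vertex
of $C_9$ colours the line with at most one change of colour. Allowing more
changes and more colours leads to the general result.

\begin{theorem}[Sharp separation and prescribed values]\label{thm:sharp}
Let $a,b,g\ge2$ be integers.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item For every integer $q\ge2$, there are oriented graphs $D$ and $E$ of
girth greater than $g$, with $\dic(D)=a$ and $\dic(E)=b$, such that
$V(D\times E)$ can be partitioned into $q$ feedback vertex sets.
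\item For every integer $r$ with $2\le r\le\min\{a,b\}$, there are oriented
graphs $D$ and $E$ of girth greater than $g$ satisfying
\begin{equation}\label{eq:prescribed}
\dic(D)=a,\qquad\dic(E)=b,\qquad\dic(D\times E)=r.
\end{equation}
\end{enumerate}
In particular, $\vec f(n)=2$ for every $n\ge2$.
\end{theorem}

Part~(ii) says that~\eqref{eq:trivial} is the only relation between the
three dichromatic numbers. Part~(i) with $q=2$ is the statement that the
product is $2$-dicolourable. For larger $q$ it is stronger, since the union
of any $q-1$ of the $q$ parts is acyclic.

The two factors come from familiar constructions. Substitution into a
directed cycle is a standard way to raise the dichromatic number; see
Berger et al.~\cite{berger} for tournaments. The other factor is a directed
relative of the Borsuk graph. It discretises the configuration space used
by Alon~\cite{alon} to split necklaces, and we bound its dichromatic number
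by the equivariant method of Alon, Frankl and Lov\'asz~\cite{afl}.
Borsuk-type graphs also serve as one factor in the undirected
counterexamples of Wrochna~\cite{wrochna} and Tardif~\cite{tardif}. What we
add is the pairing of these two digraphs and the colouring of their product.

Section~\ref{sec:first} proves Theorem~\ref{thm:first}.
Section~\ref{sec:sharp} constructs the general factors, colours their
product and deduces Theorem~\ref{thm:sharp}; the only external tool there
is Dold's theorem, together with the standard connectivity of joins.
Section~\ref{sec:tournaments} discusses products of two tournaments, which
we leave open.

\section{A separation at three colours}\label{sec:first}
\subsection{A moving threshold}

Let $E$ be a digraph on $[N]$. Call an arc $u\to v$ increasing if $u<v$.
In a closed walk, the last and first arcs count as consecutive.

\begin{proposition}[Threshold colouring]\label{prop:threshold}
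Suppose that every closed directed walk of positive length in $E$ has two
consecutive increasing arcs. Then $\dic(\bi{C_m}\times E)\le2$ for every odd
$m\ge\max\{3,N+1\}$.
\end{proposition}

\begin{proof}
Number the vertices of $C_m$ as $0,1,\ldots,m-1$ in cyclic order, and define
a colouring with values modulo two by
\begin{equation}\label{eq:threshold}
c(i,v)=\begin{cases}i+1&\text{if }v\le i,\\ i&\text{if }v>i.\end{cases}
\end{equation}
We have $c(0,v)=0$ and $c(m-1,v)=1$ for all $v$. A monochromatic arc
$(i,u)\to(j,v)$ therefore has $|i-j|=1$. Since $i$ and $j$ have opposite
parities, exactly one of the inequalities $u\le i$ and $v\le j$ holds.

Suppose also that $u<v$. If $u>i$ and $v\le j$, then
$j\ge v\ge u+1\ge i+2$, which is impossible. Hence
\begin{equation}\label{eq:sides}
u\le i\qquad\text{and}\qquad v>j.
\end{equation}
By~\eqref{eq:sides}, no vertex of the product is both the head of one
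monochromatic arc with increasing projection and the tail of another.
A monochromatic directed cycle would project to a closed walk of $E$, and
would contain such a vertex by hypothesis. Both colour classes are
therefore acyclic.
\end{proof}

\subsection{An explicit product on 63 vertices}

Put $A=\{1,2,3\}$ and $B=\{5,6,7\}$. Let $T$ be the tournament on $[7]$
consisting of the directed triangles
\[
1\to2\to3\to1,\qquad5\to6\to7\to5,
\]
together with all arcs from $A$ to $4$, from $4$ to $B$, and from $B$ to $A$.
Table~\ref{tab:colouring} displays~\eqref{eq:threshold} for $N=7$ and $m=9$.

\begin{table}[htbp]
\centering
\small
\begin{tabular}{c*{9}{c}}
\toprule
$v\backslash i$&0&1&2&3&4&5&6&7&8\\
\midrule
1&0&0&1&0&1&0&1&0&1\\
2&0&1&1&0&1&0&1&0&1\\
3&0&1&0&0&1&0&1&0&1\\
4&0&1&0&1&1&0&1&0&1\\
5&0&1&0&1&0&0&1&0&1\\
6&0&1&0&1&0&1&1&0&1\\
7&0&1&0&1&0&1&0&0&1\\
\bottomrule
\end{tabular}
\caption{A $2$-dicolouring of the product of the bidirected nine-cycle with $T$.}
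\label{tab:colouring}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
We have $\dic(\bi{C_9})=\chi(C_9)=3$. A $2$-dicolouring of $T$ would use both
colours on $A$ and on $B$, and the vertex $4$ would then lie in a
monochromatic directed triangle. The sets $\{1,2,5,6\}$, $\{3,7\}$ and $\{4\}$
are acyclic, so $\dic(T)=3$.

A closed directed walk through $4$ enters and leaves it along increasing
arcs. A closed directed walk avoiding $4$ stays in one of the two triangles,
because no arc goes from $A$ to $B$. It then contains $1\to2\to3$ or
$5\to6\to7$. Proposition~\ref{prop:threshold} and~\eqref{eq:trivial} give
$\dic(\bi{C_9}\times T)=2$.
\end{proof}

\section{From one threshold to sharp separation}\label{sec:sharp}
\subsection{Spread digraphs}

With several thresholds, we need every directed cycle to contain a path
that crosses none of them. Let $E$ be a digraph with a linear order on its
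vertices. We call $E$ \emph{$(h,p)$-spread} if every directed cycle has
directed subpaths $P_1,\ldots,P_h$, each with $p$ vertices, such that all
vertices of $P_i$ precede all vertices of $P_{i+1}$ for $1\le i<h$.

\begin{lemma}\label{lem:spread}
For all integers $h,p\ge2$ and every $\varepsilon>0$, there is a nonempty
$(h,p)$-spread oriented graph $E$ in which every acyclic set has at most
$\varepsilon|V(E)|$ vertices. In particular, $\dic(E)\ge1/\varepsilon$.
\end{lemma}

\begin{proof}
Put $L=hp$, and let $E_0$ be a single vertex. To form $E_{s+1}$, place $L$
ordered copies $B_1,\ldots,B_L$ of $E_s$ one after another. Add all arcs from
$B_i$ to $B_{i+1}$ for $i<L$, and all arcs from $B_L$ to $B_1$. Since
$L\ge3$, each $E_s$ is an oriented graph.

An acyclic set in $E_{s+1}$ misses at least one block, and is acyclic
within each of the others. By induction, an acyclic set in $E_s$ contains
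at most $(L-1)^s$ of the $L^s$ vertices. This proportion is at most
$\varepsilon$ for large $s$.

We show by induction that $E_s$ is $(h,p)$-spread. The digraph $E_0$ has no
cycle, and the induction hypothesis covers cycles of $E_{s+1}$ that lie in
one block. Along any other directed cycle, the block index changes by zero
or one modulo $L$ at each step, and it changes at least once. The cycle
therefore has an arc from $B_L$ to $B_1$. Follow the cycle from the head of
this arc until it first reaches $B_L$. The resulting path visits
$B_1,\ldots,B_L$ in that order. For each $i\in[h]$, its vertices in
\[
B_{(i-1)p+1}\cup\cdots\cup B_{ip}
\]
form a subpath with at least $p$ vertices. Let $P_i$ consist of the first
$p$ of them.
\end{proof}

\subsection{Words with few changes}

Let $p$ be an odd prime, and let $d\ge1$ and $M>4d$ be integers. A
\emph{change} of a word $x\in\Z_p^M$ is an index $j<M$ with
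$x(j)\ne x(j+1)$. Write $\one$ for the all-one word and $\dist$ for Hamming
distance. Define the digraph $R=R(p,d,M)$ as follows.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Its vertices are the words in $\Z_p^M$ with at most $d$ changes.
\item There is an arc $x\to y$ if and only if $\dist(y,x+\one)\le2d$.
\end{enumerate}
By the triangle inequality, every directed walk $x_0,x_1,\ldots$ in $R$
satisfies
\begin{equation}\label{eq:drift}
\dist(x_t,x_0+t\one)\le2dt.
\end{equation}
Since $\dist(x,x+\one)=\dist(x,x+2\one)=M>4d$, there is no closed directed
walk of length one or two. Thus $R$ is an oriented graph.

We use the following form of Dold's theorem~\cite{dold}; see
also~\cite[Section 6.2]{matousek}. There is no continuous $\Z_p$-equivariant
map from a $(d-1)$-connected finite simplicial $\Z_p$-complex to a sphere
$S^{d-1}$ on which $\Z_p$ acts freely and orthogonally. We apply it to the
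join of $d+1$ copies of the discrete space $\Z_p$, which is
$(d-1)$-connected~\cite[Section 4.4]{matousek}.

\begin{lemma}\label{lem:words}
Let $k\ge1$ and $d=k(p-1)$. Then $\dic(R(p,d,M))>k$ for every $M>4d$.
\end{lemma}

\begin{proof}
Let $X$ be the join just described. Its points are the formal sums
\[
z=t_0a_0\oplus\cdots\oplus t_da_d,\qquad
a_i\in\Z_p,\quad t_i\ge0,\quad\sum_{i=0}^d t_i=1,
\]
where $a_i$ is disregarded if $t_i=0$. The group $\Z_p$ acts by adding the
same element to every $a_i$. We write $z+\ell$ for the image of $z$ under
$\ell\in\Z_p$.

We first attach a word $w(z)$ to each point. Put $s_{-1}=0$ and
$s_i=t_0+\cdots+t_i$. For $j\in[M]$, let the $j$th letter of $w(z)$ be $a_i$,
where $i$ is the unique index with $s_{i-1}<j/M\le s_i$. This index has
$t_i>0$, so the letter is well defined. The word $w(z)$ has at most $d$
changes, and $w(z+\ell)=w(z)+\ell\one$.

The coordinates $t_i$ are continuous on $X$, and $a_i$ is locally constant
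where $t_i>0$. Hence the $j$th letter of $w$ is constant near $z$ unless
$j/M\in\{s_0,\ldots,s_{d-1}\}$. It follows that
\begin{equation}\label{eq:near}
\dist(w(z'),w(z))\le d\qquad\text{for all $z'$ sufficiently close to $z$.}
\end{equation}

Now colour $V(R)$ arbitrarily with the colours in $[k]$. For each colour
$c$, let $F_c$ be the closure of the set of points $z$ for which $w(z)$ has
colour $c$. These closed sets cover $X$. Fix a metric on $X$, and let
$f_c(z)$ be the distance from $z$ to $F_c$, with $f_c\equiv1$ if $F_c$ is
empty. Put $f=(f_1,\ldots,f_k)$ and
\[
\Phi(z)=\Bigl(f(z+\ell)-\frac1p\sum_{j\in\Z_p}f(z+j)\Bigr)_{\ell\in\Z_p}.
\]
This is a continuous map into
\[
W=\Bigl\{(y_\ell)_{\ell\in\Z_p}:y_\ell\in\mathbb R^k,\
\sum_{\ell\in\Z_p}y_\ell=0\Bigr\},
\]
a space of dimension $k(p-1)=d$. It is equivariant when $\Z_p$ acts on $W$
by cyclically shifting the index $\ell$. Since $p$ is prime, a vector fixed
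by a nontrivial shift has all $y_\ell$ equal, and is therefore zero. The
action on the unit sphere of $W$ is thus free. By Dold's theorem, $\Phi$
vanishes at some point $z$.

Choose $c$ with $z\in F_c$. Since $f$ is constant on the orbit of $z$, the
whole orbit lies in $F_c$. For each $\ell\in\Z_p$, applying~\eqref{eq:near}
at $z+\ell$ gives a word $x_\ell\in V(R)$ of colour $c$ with
$\dist(x_\ell,w(z)+\ell\one)\le d$. Consequently
\[
\dist(x_{\ell+1},x_\ell+\one)\le2d\qquad(\ell\in\Z_p).
\]
These words form a monochromatic closed directed walk, so the colouring is
not a dicolouring.
\end{proof}

The bound in Lemma~\ref{lem:words} does not depend on $M$. We may therefore
choose the length of the words after the second factor has been fixed.

\subsection{The colouring of the product}

We assign an interval of positions to each vertex of the second factor,
and colour by the majority letter on that interval.

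\begin{theorem}[Majority colouring]\label{thm:majority}
Let $p$ be an odd prime, let $d\ge1$, and let $E$ be a $(d+2,p)$-spread
digraph on $[N]$. Put $M=(4dN+1)N$. Then the vertices of
$R(p,d,M)\times E$ can be coloured with $\Z_p$ so that every directed cycle
contains all $p$ colours.
\end{theorem}

\begin{proof}
Divide $[M]$ into consecutive intervals $I_1,\ldots,I_N$, each of length
$4dN+1$. Colour $(x,v)$ with the letter that $x$ takes on more than half of
$I_v$, if there is one, and with $0$ otherwise.

Take a directed cycle in the product, and traverse it repeatedly to obtain
an infinite directed walk $(x_t,v_t)$. Consider the first repetition in the
sequence $v_t$. After shifting the indices, we may assume that
\[
v_0\to v_1\to\cdots\to v_{n-1}\to v_n=v_0
\]
is a directed cycle of $E$, where $n\le N$. It has subpaths
$P_1,\ldots,P_{d+2}$ as in the definition of a spread digraph. At most one
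of them contains $v_0$. At least $d+1$ of them therefore have the form
\begin{equation}\label{eq:segment}
v_i,v_{i+1},\ldots,v_{i+p-1}\qquad(1\le i\le n-p).
\end{equation}

For such a path $P$, let $J(P)$ be the union of the intervals $I_v$ with
$\min V(P)\le v\le\max V(P)$. The sets $J(P)$ are pairwise disjoint intervals
of $[M]$. The word $x_0$ has at most $d$ changes, so it is constant on one of
them, say with value $\gamma$. Let~\eqref{eq:segment} be the corresponding
path.

Fix $t$ with $i\le t\le i+p-1$. The word $x_0+t\one$ equals $\gamma+t$
throughout $I_{v_t}$. By~\eqref{eq:drift}, the word $x_t$ differs from it in
at most $2dt\le2dN$ positions, which is less than half the length of
$I_{v_t}$. Hence $(x_t,v_t)$ has colour $\gamma+t$. The $p$ values of $t$ give
all $p$ colours.
\end{proof}

The cycle in the product may be much longer than $N$, and the words on it
may drift arbitrarily far from one another. The proof uses only a stretch
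of at most $N$ arcs, on which the drift is small compared with the length
of an interval $I_v$.

\subsection{Large girth and prescribed dichromatic numbers}

It remains to remove short cycles from the factors. The next lemma uses the
usual random blowup argument; compare Bokal et al.~\cite{bokal} and
Harutyunyan, Kayll, Mohar and Rafferty~\cite{hkmr}. We include a proof
because we need a homomorphism that sends every arc to an arc.

\begin{lemma}\label{lem:girth}
For every digraph $D$ with $\dic(D)\ge2$ and every integer $g\ge2$, there is
an oriented graph $D'$ of girth greater than $g$ that has a homomorphism to
$D$ and satisfies $\dic(D')=\dic(D)$.
\end{lemma}

\begin{proof}
Put $k=\dic(D)-1$. Replace each vertex $v$ by a set $V_v$ of $n$ vertices,
where $n$ is large. For each arc $u\to v$, include each possible arc from
$V_u$ to $V_v$ independently with probability $\pi=n^{-1+1/(2g)}$.

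The expected number of cycles of length between two and $g$ in the
underlying multigraph is at most
$\sum_{\ell=2}^g(2|V(D)|n\pi)^\ell=O(\sqrt n)$. Next consider an arc $u\to v$
of $D$. The probability that there are sets $Y\subseteq V_u$ and
$Z\subseteq V_v$, each of size at least $n/(4k)$, with no arc from $Y$ to $Z$
is at most
\[
4^n\exp\bigl(-\pi n^2/(16k^2)\bigr)=o(1).
\]
We may therefore fix an outcome with fewer than $n/2$ short cycles and with
no such pair of sets over any arc of $D$. Delete one vertex from each short
cycle, and call the result $D'$. It is an oriented graph of girth greater
than $g$, and its projection to $D$ is a homomorphism. Thus
$\dic(D')\le\dic(D)$.

Suppose that $D'$ has a $k$-dicolouring. Each $V_v$ retains at least $n/2$
vertices, so it contains a monochromatic set $S_v\subseteq V(D')$ of size at
least $n/(2k)$. Give $v$ the colour of $S_v$. Since $\dic(D)>k$, some
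directed cycle $C$ of $D$ is monochromatic. The union of the sets $S_v$ with
$v\in V(C)$ is acyclic, so it has a linear order in which all arcs point
forwards.

Let $m_v$ be a median of $S_v$ in this order. The medians cannot increase
along every arc of $C$, so some arc $u\to v$ of $C$ has $m_v<m_u$. Then no
arc goes from $\{y\in S_u:y\ge m_u\}$ to $\{z\in S_v:z\le m_v\}$. Both sets
have size at least $n/(4k)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For~(i), choose an odd prime $p\ge q$, and put $d=a(p-1)$.
Lemma~\ref{lem:spread} gives a $(d+2,p)$-spread oriented graph $E^*$ with
$\dic(E^*)\ge b$. Let $N$ be its order, and put
$D^*=R(p,d,(4dN+1)N)$. Lemma~\ref{lem:words} gives $\dic(D^*)>a$. By
Theorem~\ref{thm:majority}, the product $D^*\times E^*$ has a partition into
$p$ feedback vertex sets. Merging parts gives a partition into $q$ such sets.

Apply Lemma~\ref{lem:girth} to both factors. Removing a vertex lowers the
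dichromatic number by at most one, so the resulting oriented graphs have
induced subgraphs $D$ and $E$ of dichromatic numbers exactly $a$ and $b$.
There is a homomorphism from $D\times E$ to $D^*\times E^*$, and the
preimages of the $q$ parts form the required partition.

For~(ii), take $D$ and $E$ from~(i) with $q=2$, so that
$\dic(D\times E)=2$. Let $F$ be an induced subgraph of $D$ with $\dic(F)=r$,
and add a disjoint copy of $F$ to each factor. The factors keep their
dichromatic numbers, and their girths remain greater than $g$. The new
product is the disjoint union of
\[
D\times E,\qquad D\times F,\qquad F\times E,\qquad F\times F.
\]
The first has dichromatic number two, and the other three have dichromatic
number at most $r$ by~\eqref{eq:trivial}. The diagonal of $F\times F$ is a
copy of $F$, so~\eqref{eq:prescribed} holds. Finally, the case $a=b=n$ and
$r=2$, together with~\eqref{eq:trivial}, gives $\vec f(n)=2$.
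\end{proof}

The same construction allows the dichromatic number of one factor to be
large for a counting reason.

\begin{corollary}[A factor with small acyclic sets]\label{cor:density}
For every integer $n\ge2$ and every $\varepsilon>0$, there are nonempty
oriented graphs $D$ and $E$ such that $\dic(D)\ge n$, every acyclic set in
$E$ has at most $\varepsilon|V(E)|$ vertices, and $D\times E$ has a
$2$-dicolouring with a class of size at most $\varepsilon|V(D\times E)|$.
\end{corollary}

\begin{proof}
Choose an odd prime $p\ge1/\varepsilon$ and put $d=n(p-1)$. Take $E$ from
Lemma~\ref{lem:spread} with $h=d+2$, and take $D=R(p,d,M)$ with $M$ as in
Theorem~\ref{thm:majority}. Lemma~\ref{lem:words} gives $\dic(D)>n$. The
smallest of the $p$ colour classes and its complement are both acyclic.
\end{proof}

\section{The remaining case of tournaments}\label{sec:tournaments}

One factor in Theorem~\ref{thm:first} is a tournament, whereas neither factor
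in the general construction is. The obvious way to build tournaments of
large dichromatic number from $T$ does not help, because of a finite form of
an observation of Hajnal~\cite{hajnal}. If $\dic(D\times E)\le c$ and $F$ is a
subdigraph of $E$ with $\dic(F)>c$, then
\[
\dic(D)\le c^{|V(F)|}.
\]
To see this, fix a $c$-dicolouring of the product, and label each
$x\in V(D)$ by the colouring of $F$ found on $\{x\}\times V(F)$. Every label
makes some directed cycle of $F$ monochromatic. A directed cycle of $D$ with
constant label would therefore give a monochromatic directed cycle in the
product. In particular, if $E$ contains $T$ and $\dic(D\times E)=2$, then
$\dic(D)\le2^7$.

\begin{question}[Products of tournaments]\label{question:tournaments}
Is there a constant $c$ such that, for every $n$, some tournaments $T_1$
and $T_2$ satisfy
\[
\dic(T_1),\dic(T_2)\ge n,\qquad\dic(T_1\times T_2)\le c\,?
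\]
\end{question}

In any such pair, every subtournament of either factor with fewer than
$\log_c n$ vertices must be $c$-dicolourable.

\end{document}
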